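\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathop{\rm Res}_{z=0}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\langle#1\rangle}

\begin{document}

\begin{center}
{\Large\bf Exact Laurent series and large loop order behaviour\\[10pt]
of sunrise-type diagrams}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a convergent series for the complete Laurent expansion of
sunrise-type diagrams in $D=4-2\eps$ dimensions, for any number of loops, any
masses and any external momentum. Its terms are finite expressions built from
the short-distance expansion of the propagators. One term contains all poles
and gives them in closed form. The others replace the numerical integrations
of the configuration space method. The series is also an asymptotic expansion
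in the number $N$ of lines. For bounded mass ratios and momentum we prove that
the pole coefficients grow at most geometrically, while the coefficient of
$\eps^k$ with $k\ge0$ grows like
$-N!\,N^{2k-7/4}\exp\sqrt{2N\av{m^2}\av{m^{-2}}}\prod_im_i^2$, with an explicit
prefactor. In two dimensions the same method shows that the asymptotic
expansion of Bailey, Borwein and Crandall for the Bessel moments of the Ising
class converges.
\end{abstract}

\section{Introduction}
Perturbative predictions in quantum field theory are assembled from master
integrals, to which Feynman diagrams are reduced by integration by
parts~\cite{ibp}. The reduction produces inverse powers of the dimensional
parameter $\eps$, so the master integrals are needed beyond their finite part.
Diagrams of the sunrise topology (also known as sunset, water melon or banana
diagrams) occur at every loop order. They form one of the few massive families
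for which one can hope to control the whole Laurent series for all loop
numbers at once.

In configuration space these diagrams are one-dimensional integrals of Bessel
functions~\cite{Mendels,GKP99}. Groote, K\"orner and Pivovarov turned this
representation into an algorithm for the Laurent
series~\cite{GKP04,GKP07}. They obtained the poles analytically, one loop
order at a time, and listed them up to four loops for arbitrary masses and up
to six loops for equal masses. The finite part and the positive powers of
$\eps$ were integrated numerically, and a general analytical procedure for
them was left open.

Several analytical descriptions are available today. Lauricella series
converge if the momentum or one of the masses dominates~\cite{Berends}. The
differential equations are known at all loop
orders~\cite{LeePom,Bonisch,Brunello}. They have been brought to
$\eps$-factorized form for equal masses~\cite{PWW} and, at three loops, for
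unequal masses~\cite{unequal}. In two dimensions there are explicit all-loop
series at large momentum~\cite{Vanhove,MV}. Much less is known about the
dependence on the loop number itself. Bailey, Borwein and Crandall found an
asymptotic expansion for the equal mass vacuum bubble in exactly two
dimensions, where it is finite~\cite{BBC}, and there are statistical studies
of primitive massless graphs~\cite{stat}. We know of no corresponding result
for the Laurent coefficients of the massive diagram in four dimensions.

In this paper we write the diagram as a single series $\sum_jT_j$, where $j$
counts powers of the squared distance between the two vertices. The series
gives three results. The term $T_0$ contains all poles, which leads to the
closed formula~(\ref{poles}). The sum converges, Eq.~(\ref{main}), and so
determines the finite part and all positive powers of $\eps$ without any
integration. Finally, at large loop order the terms are ordered by $|j|$, and
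$T_{-1}$ yields the asymptotic law~(\ref{law}) for every non-negative order in
$\eps$.

We use the conventions of Ref.~\cite{GKP04}. The Euclidean $n$-loop diagram
with $N=n+1$ lines is
\begin{equation}
\tilde\Pi_n(p^2)=\left(\frac{(4\pi)^{2-\eps}}{\Gamma(1+\eps)}\right)^n
\int e^{i(p\cdot x)}\prod_{i=1}^ND(x,m_i)\,d^Dx=\sum_k\tilde\Pi_n^{(k)}\eps^k,
\end{equation}
where $D(x,m)$ is the Fourier transform of $1/(p^2+m^2)$ and at least one mass
is nonzero. The diagram has mass dimension $2(n-1-n\eps)$. We choose the unit
of mass such that $m_i\le1$ and put $\ell_i=\ln m_i^2$. With $z=x^2/4$ and
\begin{equation}
F(\alpha;v)=\sum_{k=0}^\infty\frac{v^k}{k!\,(\alpha)_k}
=\Gamma(\alpha)v^{(1-\alpha)/2}I_{\alpha-1}(2\sqrt v),
\end{equation}
the relation between $K_\nu$ and $I_{\pm\nu}$~\cite{Watson} splits the
propagator into two pieces,
\begin{equation}\label{line}
\Delta_i=\frac{(4\pi)^{2-\eps}}{\Gamma(1+\eps)}D(x,m_i)
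=\frac2{\Gamma(1+\eps)}\left(\frac{m_i}{\sqrt z}\right)^{1-\eps}
K_{1-\eps}(m_ix)=ya_i-b_i,
\end{equation}
\begin{equation}
y=\frac{\Gamma(1-\eps)}{\Gamma(1+\eps)}z^\eps,\qquad
a_i=\frac{F(\eps;m_i^2z)}z,\qquad
b_i=\frac{m_i^{2-2\eps}}{\eps(1-\eps)}F(2-\eps;m_i^2z).
\end{equation}
For a massless line $b_i=0$. After the angular integration one has
\begin{equation}\label{integral}
\tilde\Pi_n(p^2)=\int_0^\infty\frac wy\prod_{i=1}^N(ya_i-b_i)\,dz,\qquad
w=\frac{zF(2-\eps;-p^2z)}{1-\eps}.
\end{equation}
This integral converges for $1-1/n<\re\eps<1$ and $|\im p|<\sum_im_i$.
Elsewhere the diagram is defined by analytic continuation. We write $[z^k]$
for the coefficient of $z^k$.

The plan is as follows. Sec.~2 contains the formula for the poles, and Sec.~3
the series for the complete diagram. In Sec.~4 we compare with known results
in four and two dimensions. The limit of many loops is treated in Sec.~5, and
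Sec.~6 gives a summary. The estimates used in Secs.~3 and~5 are proved in two
appendices.

\section{$\eps$-expansion of the singular part}
We order the integrand by powers of $y$,
\begin{equation}
\prod_{i=1}^N(ya_i-b_i)=\sum_{r=0}^Ny^rH_r(z).
\end{equation}
The function $wH_r$ is single-valued and is $O(z^{1-r})$ at the origin, so it
has a residue only for $r\ge2$. Since $y^{r-1}$ is proportional to
$z^{(r-1)\eps}$, this residue is multiplied by $1/((r-1)\eps)$ upon
integration. We therefore define
\begin{equation}\label{PZ}
P[Z]=\frac1\eps\sum_{r=2}^N\frac1{r-1}\Res\left(wH_rZ^{r-1}\right).
\end{equation}
Here $Z(z,\eps)$ is holomorphic near $z=\eps=0$ with $Z(z,0)=1$. It plays the
part of the value of $y$ at the upper limit of integration. In Sec.~3 we prove
that $\tilde\Pi_n-P[Y]$ is regular at $\eps=0$ for a particular such function
$Y$.

The poles of $P[Z]$ do not depend on $Z$. To see this, note that
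\begin{equation}\label{epsa}
\eps a_i=\frac\eps z+m_i^2\sum_{k=0}^\infty
\frac{(m_i^2z)^k}{(k+1)!\,(1+\eps)_k}
\end{equation}
and $\eps b_i$ are regular at $\eps=0$, where both equal
$m_i^2F(2;m_i^2z)$. Hence $a_i-b_i$ is regular as well. Now integrate $y^{r-2}$
from $1$ to $Z$ and substitute $y=1+\eps u$. The terms $r=0,1$ may be added
because they have no residue. This gives
\begin{equation}\label{diff}
P[Z]-P[1]=\Res\left(w\int_0^{(Z-1)/\eps}\frac{du}{(1+\eps u)^2}
\prod_{i=1}^N(a_i-b_i+u\,\eps a_i)\right),
\end{equation}
and every factor on the right is regular at $\eps=0$. We may thus take $Z=1$,
which removes all $\Gamma$-functions. Let $S$ run over the subsets of at least
two lines. Then $\tilde\Pi_n=P[1]+O(\eps^0)$ with
\begin{equation}\label{poles}
P[1]=\sum_S\frac{(-1)^{N-|S|}\prod_{i\notin S}m_i^{2-2\eps}}
{(|S|-1)\,(\eps(1-\eps))^{N+1-|S|}}\,[z^{|S|-2}]\,F(2-\eps;-p^2z)
\prod_{i\in S}F(\eps;m_i^2z)\prod_{i\notin S}F(2-\eps;m_i^2z).
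\end{equation}
In particular, at every loop order the pole coefficients are polynomials in
$p^2$, $m_i^2$ and $\ell_i$ with rational coefficients. No $\zeta$-values
occur.

Individual poles follow by putting $z=\eps v$ in
$\eps P[1]=\int_0^1y^{-2}dy\,\Res\big(w\prod_i(ya_i-b_i)\big)$ and using
\[
\eps(ya_i-b_i)=\frac yv+(y-1)m_i^2
+\eps\Big(m_i^2(\ell_i-1)+\tfrac12(y-1)m_i^4v\Big)+O(\eps^2).
\]
Let $e_k$ be the elementary symmetric polynomials in the squared masses, and
$e_k^{(i)}$ those with line $i$ omitted. For $n\ge2$ the two highest poles are
\begin{align}
\tilde\Pi_n^{(-n)}&=\frac{(-1)^{n-1}}n\,e_{n-1},\nonumber\\
\tilde\Pi_n^{(1-n)}&=(-1)^{n-1}\left\{\frac{n+1}n\,e_{n-1}
-\frac{\sum_im_i^2\ell_i\,e^{(i)}_{n-2}}{n-1}
+\frac{p^2e_{n-2}-\sum_im_i^4e^{(i)}_{n-3}}{2n(n-1)}\right\}.
\end{align}
For $n=2,3,4$ these agree with Appendix~A of Ref.~\cite{GKP04}. For the
six-loop bubble with unit masses they give $-7/2$ and $-133/6$, also as found
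there.

\section{$\eps$-expansion of the nonsingular part}
The expansion in powers of $z$ cannot be integrated term by term up to
infinity. We therefore map the half line onto a finite interval.

\subsection{A new short-distance variable}
We introduce
\begin{equation}\label{qdef}
q=\exp\left(-\frac{2K_0(x)}{I_0(x)}\right)=e^{2\gamma}z\,e^{-L(z)},
\end{equation}
where $\gamma$ is Euler's constant and
\begin{equation}
L(z)=\frac2{F(1;z)}\sum_{k=1}^\infty\left(1+\frac12+\dots+\frac1k\right)
\frac{z^k}{k!^2}=2z-\frac54z^2+\frac{23}{27}z^3-\dots
\end{equation}
This is the analogue for Bessel's equation of the mirror map used in momentum
space~\cite{Bonisch,PWW,Vanhove}. The same ratio of Bessel functions underlies
the Brent--McMillan algorithm for $\gamma$~\cite{BM}. The Wronskian of $I_0$
and $K_0$ gives
\begin{equation}\label{ode}
q\frac{dz}{dq}=zF(1;z)^2,
\end{equation}
and $q$ increases from $0$ to $1$ along the positive $z$-axis. In Appendix~A
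we show that $z(q)$ has positive Taylor coefficients, and that $z(q)$ and
$\ln(z(q)/q)$ are holomorphic for $|q|<1$.

The only multivalued quantity in Eq.~(\ref{integral}) is now $q^\eps$. Indeed,
$y=Yq^\eps$ with
\begin{equation}
Y=\frac{\Gamma(1-\eps)}{\Gamma(1+\eps)}\left(\frac zq\right)^\eps
=\exp\left(\eps L(z)+2\sum_{k=1}^\infty\frac{\zeta(2k+1)}{2k+1}
\eps^{2k+1}\right),
\end{equation}
where the last form holds for $|\eps|<1$. Each line can be written as
\begin{equation}\label{UV}
\Delta_i=U_i-V_it,\qquad t=\frac{1-q^\eps}\eps,\qquad
U_i=Ya_i-b_i,\qquad V_i=Y\eps a_i.
\end{equation}
By the remark after Eq.~(\ref{epsa}), $U_i$ and $V_i$ are holomorphic in
$\eps$ for $|\eps|<1$. As functions of $z$ they have at most a simple pole at
the origin.

\subsection{The series}
We define $E_k$ and $c_{jk}$ by
\begin{equation}\label{cjk}
\prod_{i=1}^N(U_i+sV_i)=\sum_{k=0}^NE_ks^k,\qquad
c_{jk}=\Res\frac{wE_k}{Yq^j}.
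\end{equation}
Residues are invariant under a change of variable, so $c_{jk}$ is the
coefficient of $q^{j-1}$ in $(wE_k/Y)\,dz/dq$. It vanishes for $j<1-n$.
Eq.~(\ref{integral}) becomes $\tilde\Pi_n=\int_0^1f\,dq$ with $f=\sum_jf_j$
and
\begin{equation}\label{fj}
f_j=q^{j-1-\eps}\sum_{k=0}^Nc_{jk}(-t)^k
=\sum_{r=0}^Nq^{j-1+(r-1)\eps}\Res\frac{wH_rY^{r-1}}{q^j}.
\end{equation}
In the second form only $r\ge2-j$ contributes. Each $f_j$ is therefore
integrable in the strip $1-1/n<\re\eps<1$, and its integral $T_j$ is obtained
by replacing $q^{j-1+l\eps}$ by $1/(j+l\eps)$. For $j=0$ the second form gives
$P[Y]$. For $j\ne0$ we use the first form and the partial fraction identity
\[
\frac1{\eps^k}\sum_{l=0}^k\binom kl\frac{(-1)^l}{j+(l-1)\eps}
=\frac{k!}{\prod_{l=-1}^{k-1}(j+l\eps)}.
\]
The result is
\begin{equation}\label{Tj}
T_0=P[Y],\qquad
T_j=\sum_{k=0}^N\frac{(-1)^k\,k!\,c_{jk}}{\prod_{l=-1}^{k-1}(j+l\eps)}
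\quad(j\ne0).
\end{equation}

Let $\sigma=\frac12\left(\sum_im_i-|\im p|\right)>0$. In Appendix~A we prove
that, for some real $\beta$,
\begin{equation}\label{cbound}
c_{jk}=O\left(j^{k-\sigma}\ln^\beta j\right),\qquad j\to\infty,
\end{equation}
uniformly on compact sets of non-integer $\eps$. In the strip one has
$|t|\le\ln(1/q)$, and hence
$\int_0^1|f_j|\,dq\le\sum_kk!\,|c_{jk}|/(j-1)^{k+1}$ for $j\ge2$. This bound
is summable, which justifies the termwise integration. Eq.~(\ref{cbound}) also
shows that $\sum_jT_j$ converges locally uniformly outside the discrete set of
points where one of $\eps,2\eps,\dots,n\eps$ is an integer. The series
therefore provides the analytic continuation in $\eps$, and we arrive at the
following result.

{\em For $0\le m_i\le1$ and $\sigma>0$ one has, outside this discrete set,
\begin{equation}\label{main}
\tilde\Pi_n(p^2)=\sum_{j=1-n}^\infty T_j,\qquad
T_j=O\left(j^{-1-\sigma}\ln^\beta j\right).
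\end{equation}
All terms except $T_0$ are holomorphic for $|\eps|<1/n$, and the Laurent
expansion may be taken term by term.}

The holomorphy is visible in Eq.~(\ref{Tj}), and the last assertion follows
from Cauchy's formula on a small circle. This completes the proof of
Eq.~(\ref{poles}). The same argument gives the Laurent series around any other
dimension.

Each $c_{jk}$ involves only finitely many Taylor coefficients of $F$ and $L$.
By Eq.~(\ref{qdef}), {\em every Laurent coefficient of the diagram has the form
$\sum_jR_je^{-2\gamma j}$, where $R_j$ is a polynomial with rational
coefficients in $p^2$, $m_i^2$, $\ell_i$ and
$\zeta(3),\zeta(5),\dots$} The $\zeta$-values enter only through $Y$ and
$(Y-1)/\eps$, so they are absent up to and including order $\eps^1$.

\subsection{Threshold and physical region}
The condition $\sigma>0$ covers all spacelike momenta and the timelike momenta
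$p^2=-\omega^2$ with $\omega<\sum_im_i$. As $\omega$ approaches the threshold
$\sum_im_i$, Appendix~A gives $T_j=O(j^{-1}\ln^\beta j)$ uniformly in $\omega$,
with $\beta<-1$ for small $\eps$. Hence Eq.~(\ref{main}) also gives the value
at threshold. The polynomial formula~(\ref{poles}) extends to all $p^2$ by
analyticity.

For the remaining momenta we use that the proof of Eq.~(\ref{main}) holds for
complex masses with $|\arg m_i|\le\pi$ and $\re m_i\le1$, if $m_i$ is replaced
by $\re m_i$ in $\sigma$. According to Eq.~(\ref{line}), two lines with masses
$\omega$ and $e^{-i\pi}\omega$ differ by a multiple of $F(2-\eps;\omega^2z)$.
As in Ref.~\cite{LeePom}, the diagram is thus a discontinuity of a vacuum
bubble with one more line,
\begin{equation}\label{cut}
\tilde\Pi_n(-\omega^2)=\frac{\eps(1-\eps)\omega^{2\eps-2}}{e^{2\pi i\eps}-1}
\left\{\tilde\Pi_{n+1}(0;m_i,\omega)
-\tilde\Pi_{n+1}(0;m_i,e^{-i\pi}\omega)\right\}.
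\end{equation}
This holds at first for $0<\omega<\sum_im_i$. We continue $\omega$ into the
closed first quadrant, which includes the physical region with the Feynman
prescription. The first bubble needs no change. In the second we rotate $x$ by
the angle $\theta=-\arg(\sum_im_i-\omega)\in[0,\pi]$. The integrals along
neighbouring rays agree by Cauchy's theorem, so this is the analytic
continuation. By homogeneity the rotation amounts to multiplying all masses by
$e^{i\theta}$. Their arguments then lie in $[-\pi,\pi]$ and their sum is
positive. After a rescaling, both bubbles are given by Eq.~(\ref{main}). The
lower half of the $\omega^2$-plane follows by complex conjugation.

\section{Examples}
\subsection{Four-loop vacuum bubble}
For $n=4$, $p=0$ and unit masses the four values $|S|=2,\dots,5$ in
Eq.~(\ref{poles}) add up to
\begin{equation}
P[1]=-\frac5{2\eps^4}-\frac{35}{3\eps^3}-\frac{4565}{144\eps^2}
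-\frac{58345}{864\eps}-\frac{678065}{5184}+O(\eps).
\end{equation}
The poles are those of Refs.~\cite{Laporta,GKP04}. To obtain $T_0$,
Eq.~(\ref{diff}) adds $2657/108$ to the finite part. At $\eps=0$ and $m_i=1$
one has $V_i=F(2;z)$, and the relation $I_0K_1+I_1K_0=1/x$ gives
$U_i=1/(zF(1;z))$. For any number of lines the terms with $j\ne0$ then reduce
to
\begin{equation}
T_j\big|_{\eps=0}=e^{-2\gamma j}\frac{(-1)^NN!}{j^{N+1}}\sum_{r=0}^N
\frac{(-j)^r}{r!}\,[z^{j+r-2}]\,\frac{F(2;z)^{N-r}}{F(1;z)^r}\,e^{jL(z)}.
\end{equation}
For $N=5$ we find
\begin{equation}
\tilde\Pi_4^{(0)}=-\frac13e^{6\gamma}+\frac{13}4e^{4\gamma}
-\frac{39}2e^{2\gamma}-\frac{550529}{5184}
+\frac{65911}{3456}e^{-2\gamma}+\dots
\end{equation}
These five terms sum to $-139.98$. The known value is
$-140.22$~\cite{Laporta,GKP04}.

\subsection{Vacuum bubbles in two dimensions}
Up to normalization, the equal mass bubbles in $D=2$ are the integrals
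\begin{equation}
{\cal C}_N=\frac{2^N}{N!}\int_0^\infty K_0(x)^Nx\,dx
=\frac2{N!}\int_0^1\ln^N\!\left(\frac1q\right)F(1;z)^N\frac{dz}{dq}\,dq
\end{equation}
of Ref.~\cite{BBC}. The function $F(1;z)^Ndz/dq$ has positive Taylor
coefficients in $q$. By monotone convergence, for every $N\ge1$,
\begin{align}\label{ising}
{\cal C}_N&=2\sum_{j=1}^\infty\frac{e^{-2\gamma j}}{j^{N+1}}\,
[z^{j-1}]\,F(1;z)^Ne^{jL(z)}\nonumber\\
&=2e^{-2\gamma}+\frac{N+4}{2^N}e^{-4\gamma}
+\frac{2N^2+23N+57}{6\cdot3^N}e^{-6\gamma}+\dots
\end{align}
The $j$-th term is $j^{-N}$ times a polynomial in $N$. To bound the terms with
$j>J$, split their integral at $q=1/2$. The part $q>1/2$ is at most $C^N/N!$,
and the part $q<1/2$ is at most $2^JC^N(J+1)^{-N}$, with $C$ independent of
$J$. Since $J$ is arbitrary, Eq.~(\ref{ising}) is the asymptotic expansion of
${\cal C}_N$ for large $N$, and hence coincides with the expansion derived in
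Ref.~\cite{BBC}. That expansion therefore has positive terms and converges to
${\cal C}_N$ for every $N$.

\section{Sunrise-type diagrams at large loop order}
We return to $D=4-2\eps$ and let $N\to\infty$, with $0<m_0\le m_i\le1$ and
$|p|\le p_0$. The masses may otherwise depend on $N$ in any way. Constants
denoted by $C$ and $c$ and those implied by $O$ are independent of $N$, the
masses, $p$ and $\eps$. Averages over the lines are written as
$\av{m^2}=N^{-1}\sum_im_i^2$.

The series~(\ref{main}) is an asymptotic expansion in this limit. We prove in
Appendix~B.1 that, for fixed $J\ge0$ and $|\eps|\le N^{-2}$,
\begin{equation}\label{rest}
\Big|\tilde\Pi_n-\sum_{|j|\le J}T_j\Big|
\le\frac{N!}{(J+1)^N}\,e^{C\sqrt N}\prod_im_i^2,
\end{equation}
where $C$ may depend on $J$. It remains to study $T_0$ and $T_{\pm1}$.

The term $T_0$ is holomorphic for $0<|\eps|<1$. For $|\eps|=1/2$ and $z$ on a
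fixed small circle, the functions $w$, $Y$, $a_i$ and $b_i$ are bounded.
Eq.~(\ref{PZ}) and Cauchy's formula then give
\begin{equation}\label{T0bound}
\left|[\eps^k]\,T_0\right|\le2^kC^N\qquad\mbox{for all }k.
\end{equation}

For $j=\pm1$ we put $\eta=j\eps$ and $s(u)=(1-e^{-\eta u})/\eta$. Since
$\int_0^\infty e^{-(1-\eta)u}s^kdu=k!/\prod_{l=-1}^{k-1}(1+l\eta)$,
Eq.~(\ref{Tj}) can be written as
\begin{equation}\label{Tint}
T_j=j(-j)^N\oint\frac{dz}{2\pi i}\,\frac w{Yq^j}\prod_iV_i
\int_0^\infty e^{-(1-\eta)u}\prod_i\big(s(u)+h_i\big)\,du,\qquad
h_i=-j\frac{U_i}{V_i}.
\end{equation}
We integrate over the circle $z=\rho e^{i\varphi}$, where
\begin{equation}
\Lambda=\sqrt{2N\av{m^2}\av{m^{-2}}},\qquad\rho=\frac\Lambda{N\av{m^2}}.
\end{equation}
The radius is of order $N^{-1/2}$. Hence Eq.~(\ref{epsa}) gives
$V_i=m_i^2F(2;m_i^2z)(1+O(N^{-3/2}))$, and Eq.~(\ref{UV}) gives
$U_i=1/z+m_i^2(\ell_i-1)+O(N^{-1/2})$. With
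$\ln F(2;v)=v/2-v^2/24+O(v^3)$ it follows that
\begin{align}
\prod_iV_i&=\exp\left(\frac N2\av{m^2}z-\frac N{24}\av{m^4}z^2
+O(N^{-1/2})\right)\prod_im_i^2,\nonumber\\
\frac{U_i}{V_i}&=\frac1{m_i^2z}+\ell_i-\frac32+O(N^{-1/2}).
\end{align}
In particular $h_i=O(\sqrt N)$. For such $h_i$ we show in Appendix~B.2 that
\begin{equation}\label{laplace}
\int_0^\infty e^{-(1-\eta)u}\prod_i\big(s(u)+h_i\big)\,du
=N!\exp\left(\av h-\frac{\av{h^2}-\av h^2}{2N}-\frac{\eta N^2}2
+O(N^{-1/2})\right).
\end{equation}
The unbounded part of the total exponent in Eq.~(\ref{Tint}) is
$N\av{m^2}z/2-j\av{m^{-2}}/z$. For $j=1$ this equals $i\Lambda\sin\varphi$, so
that $T_1=O(N!\prod_im_i^2)$. For $j=-1$ it equals $\Lambda\cos\varphi$. Using
$wq/Y=e^{2\gamma}z^2(1+O(N^{-1/2}))$ we obtain
\begin{align}
T_{-1}&=-N!\,\rho^3\,e^{2\gamma-3/2+\av\ell+\eps N^2/2}\prod_im_i^2\nonumber\\
&\qquad\times\int_{-\pi}^\pi\frac{d\varphi}{2\pi}
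\exp\left(\Lambda\cos\varphi+3i\varphi-\kappa_+e^{2i\varphi}
-\kappa_-e^{-2i\varphi}+O(N^{-1/2})\right),
\end{align}
with the bounded quantities
\begin{equation}
\kappa_+=\frac{\av{m^4}\av{m^{-2}}}{12\av{m^2}},\qquad
\kappa_-=\frac{\av{m^2}\left(\av{m^{-4}}-\av{m^{-2}}^2\right)}{4\av{m^{-2}}}.
\end{equation}
By Laplace's method the integral is
$e^{\Lambda-\kappa_+-\kappa_-}(2\pi\Lambda)^{-1/2}(1+O(N^{-1/2}))$. Since
$\Lambda\ge\sqrt{2N}$, both $T_1$ and the remainder~(\ref{rest}) for $J=1$ are
smaller than $T_{-1}$ by more than any power of $N$. Thus, uniformly for
$|\eps|\le N^{-2}$,
\begin{equation}\label{expo}
\tilde\Pi_n-T_0=-A_Ne^{\eps N^2/2}\left(1+O(N^{-1/2})\right),
\end{equation}
\begin{equation}\label{AN}
A_N=N!\,\frac{\rho^3e^\Lambda}{\sqrt{2\pi\Lambda}}
\exp\left(2\gamma-\frac32+\av\ell-\kappa_+-\kappa_-\right)\prod_im_i^2.
\end{equation}
We apply Cauchy's formula on the circle $|\eps|=N^{-2}$ to Eq.~(\ref{expo})
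and add the contribution~(\ref{T0bound}) of $T_0$. This proves the following
law.

{\em For $m_0\le m_i\le1$ and $|p|\le p_0$ all pole coefficients are bounded
by $C^N$, while for every fixed $k\ge0$
\begin{equation}\label{law}
\tilde\Pi_n^{(k)}=-\frac{A_N}{k!}\left(\frac{N^2}2\right)^k
\left(1+O(N^{-1/2})\right).
\end{equation}}
For equal masses the amplitude is
\begin{equation}
A_N=\frac{2^{3/4}e^{2\gamma-19/12}}{\sqrt\pi}\,N!\,N^{-7/4}e^{\sqrt{2N}}\,
m^{2N-4}.
\end{equation}

The leading term does not depend on the momentum. It does not depend on the
renormalization scale or on the normalization of the loop measure either. A
factor $g(\eps)^n$, with $g$ holomorphic and $g(0)=1$, changes
Eq.~(\ref{expo}) by a relative amount $O(1/N)$ and leaves a geometric bound
for the coefficients of $T_0$.

The finite parts of the four- and five-loop bubbles are $-140.22$ and
$+347.36$~\cite{GKP04}, and they alternate in sign like the poles. By
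Eq.~(\ref{law}) this pattern must end: from some loop order on the finite part
is always negative. The factorial growth resembles that of renormalon
diagrams~\cite{Lautrup}. Here it is produced by the terms
$m_i^2\ln(m_i^2x^2)$ of the individual lines, integrated against a power of
$x$.

\section{Summary and conclusions}
The complete Laurent series of a sunrise-type diagram can be obtained from the
short-distance expansion of its lines without numerical integration. The poles
are given at all loop orders by Eq.~(\ref{poles}). All other coefficients are
given by Eqs.~(\ref{Tj}) and~(\ref{main}), supplemented by Eq.~(\ref{cut})
above threshold. The same series determines the behaviour at large loop order,
where the poles grow at most geometrically and the regular part grows
factorially and exponentiates in $\eps N^2$.

The series converges like a power of $j$. For equal masses and spacelike
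momentum the bound on its terms is $j^{-1-N/2}$ up to logarithms. It therefore
improves with the number of loops, but for many digits at low loop order
quadrature or differential equations remain preferable. We have treated scalar
diagrams only, and the law~(\ref{law}) has been proved for bounded momentum
and bounded mass ratios.

\begin{appendix}

\section{Analytic properties of the variable $q$}
Write $z(q)=\sum_{k\ge1}z_kq^k$ with $z_1=e^{-2\gamma}$. By Eq.~(\ref{ode}),
$(k-1)z_k$ is the coefficient of $q^k$ in $z(F(1;z)^2-1)$. This is a
polynomial in $z_1,\dots,z_{k-1}$ with positive coefficients, so all $z_k$ are
positive. The function $z(q)$ is real analytic on $[0,1)$ and unbounded for
$q\to1$. By Pringsheim's theorem the radius of convergence is $1$.

Next we show that $q=1$ is the only singularity on the unit circle. Let
$\Phi(u,v)$ solve $\partial_u\Phi=\Phi F(1;\Phi)^2$ with $\Phi(0,v)=v$. The
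coefficient of $u^k$ in $\Phi$ is $(vF(1;v)^2\partial_v)^kv/k!$, an entire
function of $v$ with non-negative Taylor coefficients. For $v=z(R)$ with
$0<R<1$ one has $\Phi=z(Re^u)$, whose series in $u$ converges for
$|u|<\ln(1/R)$. It then converges in the same disc for every complex $v$ with
$|v|\le z(R)$. Take $q_1=e^{i\varphi}/2\ne1/2$. Since $z_1,z_2>0$, we have
$|z(q_1)|\le z(R)$ for some $R<1/2$. Therefore $z(q_1e^u)=\Phi(u,z(q_1))$ is
holomorphic in a disc which contains $u=\ln2$. This continues $z(q)$ across
$q=e^{i\varphi}$.

Near $q=1$ we use
\[
-\ln q=\frac{2K_0(x)}{I_0(x)}=2\pi e^{-2x}\big(1+O(1/x)\big)
\]
for $\re x\to\infty$ and $|\im x|\le\pi$. By Rouch\'e's theorem this relation
has a holomorphic inverse
\begin{equation}\label{xq}
x=-\frac12\ln\frac{1-q}{2\pi}+o(1),\qquad q\to1,\quad
|\arg(1-q)|<\frac{3\pi}4,
\end{equation}
which is real for real $q$ and hence continues $2\sqrt{z(q)}$. By compactness,
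$z(q)$ is holomorphic in
\[
\Omega=\{q:\ |q|<1+\delta,\ q\ne1,\ |\arg(1-q)|<3\pi/4\}
\]
for some $\delta>0$. The same is true of
$\ln(z/q)=-2\gamma+\int_0^q(F(1;z)^2-1)\,dq/q$, and thus of $Y^{\pm1}$.
Consequently $q^n(wE_k/Y)\,dz/dq$ is holomorphic in $\Omega$.

We now bound this function for $q\to1$ in $\Omega$. We allow complex masses
with $|\arg m_i|\le\pi$ and $\mu_i=\re m_i\le1$. Put $d=|1-q|$ and
$\chi=\re\eps-3/2$. By Eq.~(\ref{xq}), $\im x$ is bounded, $|e^{-2x}|$ is of
order $d$, and $|x|$ is of order $\ln(1/d)$. The asymptotic expansions of the
Bessel functions~\cite{Watson} give, for $m_i\ne0$,
\[
|\Delta_i|\le C|x|^\chi d^{\mu_i/2},\qquad
|V_i|\le C|x|^\chi d^{-|\mu_i|/2}\le C|x|^\chi d^{\mu_i/2-1}.
\]
The last step is where $\mu_i\le1$ is needed. Since $|t|\le Cd$, the function
$U_i=\Delta_i+V_it$ obeys the same bound as $\Delta_i$. For a massless line
these bounds hold with $\chi$ replaced by $2\re\eps-2$. Furthermore,
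\[
\left|\frac{dz}{dq}\right|\le\frac{C|x|}d,\qquad
\left|\frac wY\right|\le C|x|^{-1-\chi}d^{-|\im p|/2},
\]
where for $p=0$ the power of $|x|$ in the second bound is $-1-2\chi$.
Altogether,
\begin{equation}
\left|\frac{wE_k}Y\frac{dz}{dq}\right|\le Cd^{\sigma-k-1}\ln^\beta(1/d)
\end{equation}
for some $\beta$, uniformly on compact sets of non-integer $\eps$.

The transfer theorem of Flajolet and Odlyzko~\cite{FO} states the following,
for any real $\alpha$ and $\beta$. If a function is holomorphic in $\Omega$
and is $O(d^{-\alpha}\ln^\beta(1/d))$ for $q\to1$, then its $j$-th Taylor
coefficient is $O(j^{\alpha-1}\ln^\beta j)$. Its proof by a contour integral
is uniform in parameters. This gives Eq.~(\ref{cbound}).

Finally, let $\re\eps<1/2$ and $p=i\omega$ with
$\frac12\sum_im_i\le\omega\le\sum_im_i$. Then $2\re\eps-2<\chi$, so massless
lines obey the bounds for massive ones. The powers of $|x|$ add up to
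$\beta=n\chi<-1$, and $d^\sigma$ is bounded. This is the uniform estimate used
at threshold in Sec.~3.3.

\section{Estimates at large loop order}
\subsection{The remainder}
Let $|\eps|\le N^{-2}$ and $q_0=1/4$, and put $T_j'=T_j-\int_{q_0}^1f_j\,dq$.
For large $N$ we have $\sigma>0$. By Eqs.~(\ref{cbound}) and~(\ref{main}),
\begin{equation}\label{split}
\tilde\Pi_n-\sum_{|j|\le J}T_j=\sum_{|j|>J}T_j'
+\int_{q_0}^1\Big(f-\sum_{|j|\le J}f_j\Big)dq.
\end{equation}
The last integral is $O(C^N)$. For $f$ this follows from
$|\Delta_i|\le Ce^{-m_0x}$ at $q\ge q_0$. For the finitely many $f_j$ it
follows by writing $c_{jk}$ as an integral over $|q|=1/2$.

The term $T_j'$ is the analytically continued integral of $f_j$ from $0$ to
$q_0$. Substitute $q=q_0q'$ and use $t(q)=t(q_0)+q_0^\eps t(q')$. This shows
that $T_j'$ is $q_0^{j-\eps}$ times the expression~(\ref{Tj}), with $U_i$ and
$V_i$ replaced by
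\[
U_i'=U_i-t(q_0)V_i,\qquad V_i'=q_0^\eps V_i.
\]
We evaluate the residue on a circle $|q|=R$ with $N^{-1/2}\le R\le1/2$. Since
$|\eps|\le R^2$, Eqs.~(\ref{epsa}) and~(\ref{UV}) give $|U_i'|\le Cm_i^2/R$
and $|V_i'|\le m_i^2e^{CR}$ there. Moreover,
$\prod_{l=-1}^{k-1}|j+l\eps|\ge c|j|^{k+1}$ for $k\le N$. For $|j|\ge J_1\ge1$
it follows that
\begin{align}\label{Tprime}
|T_j'|&\le C\left(\frac{q_0}R\right)^j\prod_im_i^2\sum_{k=0}^N
\frac{N!}{(N-k)!\,J_1^k}\left(\frac CR\right)^{N-k}e^{CRk}\nonumber\\
&\le C\left(\frac{q_0}R\right)^j\frac{N!}{J_1^N}\,e^{CNR+CJ_1/R}\prod_im_i^2,
\end{align}
with $C$ independent of $j$, $J_1$ and $R$.

Fix an integer $J_2\ge(J+1)e^C$. For $j\ge J_2$ we choose $R=1/2$ and
$J_1=J_2$. The factors $(q_0/R)^j=2^{-j}$ are summable, and these terms
contribute $O(N!(J+1)^{-N}\prod_im_i^2)$. There are at most $N+J_2$ other terms
with $|j|>J$. For them we choose $R=N^{-1/2}$ and $J_1=J+1$. Then
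$(q_0/R)^j\le N^{J_2/2}$ for $N\ge16$, and the exponent in Eq.~(\ref{Tprime})
is $O(\sqrt N)$. Together with Eq.~(\ref{split}) this proves
Eq.~(\ref{rest}).

\subsection{The integral over $u$}
Let $|h_i|\le C\sqrt N$ and $|\eta|\le N^{-2}$, and write $u=N+\sqrt N\xi$.
For $|u-N|\le N/2$ one has $s=u-\eta u^2/2+O(1/N)$ and
$e^{\eta u}=1+O(1/N)$. Expanding $\sum_i\ln\big(1+(s-u+h_i)/u\big)$ to second
order gives
\begin{equation}\label{central}
e^{\eta u}\prod_i(s+h_i)=u^N\exp\left(\av h-\frac{\av h\xi}{\sqrt N}
-\frac{\av{h^2}}{2N}-\frac{\eta N^2}2+\delta\right),\qquad
|\delta|\le\frac{C(1+\xi^2)}{\sqrt N}.
\end{equation}
In this range also $|\delta|\le C(1+|\xi|)$, and
$e^{-u}u^Ndu/N!\le Ce^{-c\xi^2}d\xi$. Dropping $\delta$ therefore changes the
integral by $N!\,|e^{\av h}|\,O(N^{-1/2})$.

For all $u$ we have $|s|\le ue^{|\eta|u}$, so the original integrand is bounded
by $e^{-(1-2/N)u}(u+C\sqrt N)^N$. Hence the range $|u-N|>N/2$ contributes
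$N!\,O(e^{-cN})$. The same holds for the right hand side of
Eq.~(\ref{central}) with $\delta=0$. This is negligible because
$|e^{\av h}|\ge e^{-C\sqrt N}$. The integral which remains is elementary,
\begin{equation}
\frac1{N!}\int_0^\infty e^{-u}u^Ne^{-\av h(u-N)/N}du
=e^{\av h}\left(1+\frac{\av h}N\right)^{-N-1}
=\exp\left(\frac{\av h^2}{2N}+O(N^{-1/2})\right).
\end{equation}
Combining it with the $u$-independent factors of Eq.~(\ref{central}) proves
Eq.~(\ref{laplace}).

\end{appendix}

\end{document}
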